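\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{bm}
\usepackage[round]{natbib}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Ee}{E_{\cdot\mid\bm{e}}}
\newcommand{\dto}{\stackrel{d}{\to}}
\newcommand{\pto}{\stackrel{p}{\to}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}

\allowdisplaybreaks

\begin{document}

\title[]{A short proof of the asymptotic normality of local polynomial trend estimators for spatial data on $\mathbb{R}^d$}
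\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kurisu and Matsuda proved that local polynomial (LP) estimators of a spatial trend are asymptotically normal when the errors contain a mixing random field and the sampling sites are random. This paper gives a short proof of their theorem, for every order $p\geq 1$, every dimension $d \geq 1$, and both the pure and the mixed increasing domain frameworks. We condition on the random field, which makes the observations i.i.d. Their conditional variance gives one term of the asymptotic variance. Their conditional mean, a weighted integral of the field that does not involve the sites, gives the other, and its central limit theorem is proved directly. The only result on mixing that we quote is the classical covariance inequality. Two of the four mixing-rate conditions of the original theorem turn out to be unnecessary.
\end{abstract}

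\keywords{central limit theorem, local polynomial regression, stochastic sampling design, strongly mixing random field\\ \indent
\textit{MSC2020 subject classifications}: 62M30, 62G08, 62G20, 60F05}

\maketitle

\section{Introduction}

This paper aims at a simple proof of the main theorem of \citet[Theorem 4.1]{KuMa24}, the asymptotic normality of local polynomial (LP) estimators for irregularly spaced spatial data. In their model, an observation is the sum of a smooth trend, a stationary mixing random field, and a measurement error. The $n$ sampling sites are drawn independently from a region whose volume $A_n$ diverges, with $A_n/n\to\kappa\in[0,\infty)$. The difficulty lies in the central limit theorem (CLT) for a kernel-weighted sum of the errors. The original proof applies a blocking argument to this sum itself. Each block then holds a random number of observations, so it is cut further into unit cells. The moments of the cell sums are expanded according to coincidences among the sites, triples and quadruples of cells are counted by their gaps, and small blocks, boundary blocks and covariances between large blocks each need a mixing estimate.

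We make two contributions. First, we avoid these computations by conditioning on the random field. Given the field, the summands are i.i.d., and a second-order expansion of one characteristic function disposes of the sites and the measurement errors together. What remains is a weighted integral of the field. Its variance is at most a constant times the squared $L^2$ norm of the weight, so the part outside the large blocks is negligible simply because its relative volume is small. The fourth moment of a block is bounded by splitting four points at a single gap.

Second, the argument gives the same conclusion under fewer assumptions. The two mixing-rate conditions that controlled the small and boundary blocks and the covariances between large blocks can be deleted, and three moments of the measurement error suffice. Remark \ref{rem:compare} checks that the original assumptions imply ours.

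\subsection*{Connections to the literature}
For CLTs under the stochastic sampling design used here, see \citet{La03} and \citet{LaZh06}. These papers, like \citet{KuMa24}, form blocks of observations. Their limit theorems hold conditionally on the sites, whereas the theorem of \citet{KuMa24} and ours are unconditional. The decomposition of the LP estimator into a design matrix, a stochastic term and a bias term is standard, and we take it from \citet{KuMa24}.

Comparing a randomly sampled field with its integral is an old idea. For the mean of a field observed at homogeneous Poisson points, \citet{Ka86} obtains asymptotic normality from a CLT for the integral of the field; see also \citet{GaPo13}. For i.i.d.\ sites, the closest works are \citet{Te22} and \citet{DaTe22}, who condition on the field and apply Lindeberg's theorem. They center the sum at the integral of the field, or assume that this integral is negligible. Here the integral contributes to the limit, and it is the only contribution when $\kappa=0$.

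For CLTs for integrals of mixing fields, see \citet{IvLe89} and \citet{KaSp15}. The assumptions of \citet{KuMa24} are phrased in terms of given block sizes and put no polynomial bound on the growth of the mixing coefficient in the volume, so we prove the version that we need. Its ingredients are classical: the blocks of \citet{Be27}, the factorization of characteristic functions of \citet{VoRo59}, and the splitting of a product at its largest gap, which is familiar from moment bounds for time series (e.g., \citealp{DoLo99}). What is new, as far as we know, is the combination of these ideas into a short proof of the theorem, and the weakening of its assumptions.

Section \ref{sec:settings} describes the setting and Section \ref{sec:LPR} the estimator. The theorem and the CLT for integrals are stated in Section \ref{sec:main}, and Section \ref{sec:conclusion} concludes. The two results are proved in Appendices \ref{app:thm} and \ref{app:prop}. Appendix \ref{app:tool} records the covariance inequality.

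\subsection{Notation}
Products and quotients of vectors in $\R^d$ are taken coordinatewise, and $R_0=[-1/2,1/2]^d$. We write $|\bm{x}|$ and $\|\bm{x}\|_\infty$ for the $\ell^1$ and maximum norms of a vector, and $\|\cdot\|_r$ for the $L^r$ norm of a function or a random variable. For $\bm{s}\in\mathbb{Z}_{\geq0}^d$, put $\bm{x}^{\bm{s}}=\prod_jx_j^{s_j}$, $\bm{s}!=\prod_js_j!$ and $\partial^{\bm{s}}=\prod_j\partial_j^{s_j}$. The symbol $\lesssim$ hides a constant that does not depend on $n$. Limits are taken as $n\to\infty$, all functions are measurable, and normal distributions may be degenerate.

\section{Settings}\label{sec:settings}

This section recalls the framework of \citet{KuMa24}, keeping only the conditions that the proof uses. As in their theorem, the trend is estimated at the origin.

\subsection{Model}
Let $\bm{A}_n=(A_{n,1},\dots,A_{n,d})'$ have positive entries that tend to infinity, and let $A_n=\prod_jA_{n,j}$ be the volume of the sampling region $R_n=\bm{A}_nR_0$. At sites $\bm{X}_1,\dots,\bm{X}_n\in R_n$ we observe
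\begin{equation}\label{eq:model}
Y(\bm{X}_i)=m(\bm{X}_i/\bm{A}_n)+\eta(\bm{X}_i/\bm{A}_n)\,e(\bm{X}_i)+\sigma_\varepsilon(\bm{X}_i/\bm{A}_n)\,\varepsilon_i,
\end{equation}
where $m$, $\eta$ and $\sigma_\varepsilon$ are real functions on $R_0$ and $\bm{e}=\{e(\bm{x}):\bm{x}\in\R^d\}$ is a random field.

\begin{assumption}\label{ass:model}\leavevmode
\begin{itemize}
\item[(i)] In a neighborhood of $\bm{0}$, $m$ is of class $C^{p+1}$, and $\eta$ and $\sigma_\varepsilon$ are continuous.
\item[(ii)] The $\varepsilon_i$ are i.i.d., with mean $0$, variance $1$ and $E[|\varepsilon_1|^3]<\infty$.
\end{itemize}
\end{assumption}

\subsection{Sampling design}
The sites are generated from a probability density $g$ on $R_0$.

\begin{assumption}\label{ass:design}\leavevmode
\begin{itemize}
\item[(i)] $A_n/n\to\kappa\in[0,\infty)$.
\item[(ii)] The $\bm{X}_i$ are i.i.d.\ with density $A_n^{-1}g(\cdot/\bm{A}_n)$, where $g$ is continuous near $\bm{0}$ and $g(\bm{0})>0$.
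\item[(iii)] The sites, the field and the measurement errors are mutually independent.
\end{itemize}
\end{assumption}

We follow the usual convention that makes $e(\bm{X}_i)$ a random variable: the field is jointly measurable in $(\bm{x},\omega)$, and the three objects in (iii) are defined on the factors of a product probability space. The conditional expectation $\Ee$ integrates out the sites and the measurement errors.

\subsection{Dependence structure}
Let $\mathcal{F}_{\bm{e}}(T)=\sigma(e(\bm{x}):\bm{x}\in T)$. For $r,v>0$, the mixing coefficient is
\[
\alpha(r;v)=\sup|P(F_1\cap F_2)-P(F_1)P(F_2)|.
\]
The supremum runs over $F_1\in\mathcal{F}_{\bm{e}}(T_1)$ and $F_2\in\mathcal{F}_{\bm{e}}(T_2)$, and over all $T_1,T_2\subset\R^d$ at $\ell^1$ distance at least $r$, each of which is a finite disjoint union of cubes of total volume at most $v$.

\begin{assumption}\label{ass:field}\leavevmode
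\begin{itemize}
\item[(i)] $E[e(\bm{x})]=0$ for all $\bm{x}$, and $\sup_{\bm{x}}E[|e(\bm{x})|^q]<\infty$ for some $q>4$.
\item[(ii)] $E[e(\bm{x})e(\bm{x}+\bm{y})]=\sigma_{\bm{e}}(\bm{y})$ for all $\bm{x},\bm{y}$, where $\sigma_{\bm{e}}(\bm{0})=1$ and $\|\sigma_{\bm{e}}\|_1<\infty$.
\item[(iii)] $\gamma(r):=\alpha(r;1)^{1-4/q}\to0$ as $r\to\infty$.
\end{itemize}
\end{assumption}

Note that $\gamma$ is non-increasing and bounded by $1$.

\section{Local polynomial regression of order $p$}\label{sec:LPR}

We now define the estimator. Given positive bandwidths $\bm{h}=(h_1,\dots,h_d)'$ depending on $n$, put
\[
\bm{\lambda}=\bm{A}_n\bm{h},\qquad v_n=\lambda_1\cdots\lambda_d=A_nh_1\cdots h_d,\qquad N_n=nh_1\cdots h_d.
\]
Thus $v_n$ is the volume of the smoothing window $\bm{\lambda}R_0$, and $v_n/N_n=A_n/n$. Fix $p\geq1$, list the multi-indices in a fixed order, and let
\[
\pi(\bm{u})=(\bm{u}^{\bm{s}})_{|\bm{s}|\leq p},\qquad \bar\pi(\bm{u})=(\bm{u}^{\bm{s}})_{|\bm{s}|=p+1},\qquad H=\diag(\pi(\bm{h})).
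\]
For a kernel $K$, the LP estimator of $\bm{M}(\bm{0})=(\partial^{\bm{s}}m(\bm{0})/\bm{s}!)_{|\bm{s}|\leq p}$ is the weighted least squares estimator
\begin{equation}\label{eq:LP}
\hat{\bm{\beta}}(\bm{0})=\Bigg[\sum_{i=1}^nK(\bm{X}_i/\bm{\lambda})\,\pi(\bm{X}_i/\bm{A}_n)\pi(\bm{X}_i/\bm{A}_n)'\Bigg]^{-1}\sum_{i=1}^nK(\bm{X}_i/\bm{\lambda})\,\pi(\bm{X}_i/\bm{A}_n)Y(\bm{X}_i).
\end{equation}
The proof shows that the inverse exists with probability tending to one. When it does not exist, $\hat{\bm{\beta}}(\bm{0})$ may be defined arbitrarily.

\begin{assumption}\label{ass:kernel}
The kernel $K:\R^d\to\R$ is bounded and vanishes outside $R_0$, and the matrix $S=\int K(\bm{u})\pi(\bm{u})\pi(\bm{u})'d\bm{u}$ is invertible.
\end{assumption}

\section{Main results}\label{sec:main}

We first state the theorem and compare its assumptions with the original ones. We then state the CLT for integrals on which its proof rests.

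\subsection{Asymptotic normality of local polynomial estimators}
The last assumption links the bandwidths to the mixing coefficients.

\begin{assumption}\label{ass:band}\leavevmode
\begin{itemize}
\item[(i)] $\max_jh_j\to0$ and $N_n\to\infty$.
\item[(ii)] $v_n\max_jh_j^{2p+2}=O(1)$.
\item[(iii)] There are positive integers $a_1,\dots,a_d$ and a number $b>0$, depending on $n$, such that $b\to\infty$, $a_j/b\to\infty$ and $\lambda_j/a_j\to\infty$ for each $j$. Moreover, with $a=a_1\cdots a_d$ and $\bar a=\max_ja_j$,
\begin{align}
\frac{v_n}{a}\,\alpha(b;v_n)&\to0,\label{eq:mix1}\\
\frac{a}{v_n}\sum_{k=1}^{\bar a}k^{2d-1}\gamma(k)&\to0.\label{eq:mix2}
\end{align}
\end{itemize}
\end{assumption}

\begin{theorem}\label{thm:main}
Under Assumptions \ref{ass:model}, \ref{ass:design}, \ref{ass:field}, \ref{ass:kernel} and \ref{ass:band},
\[
\sqrt{A_nh_1\cdots h_d}\left(H\big(\hat{\bm{\beta}}(\bm{0})-\bm{M}(\bm{0})\big)-S^{-1}B^{(d,p)}\bm{M}_n^{(d,p)}(\bm{0})\right)\dto N\big(\bm{0},\,W\,S^{-1}\mathcal{K}S^{-1}\big),
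\]
where
\begin{gather*}
W=\frac{\kappa(\eta^2(\bm{0})+\sigma_\varepsilon^2(\bm{0}))}{g(\bm{0})}+\eta^2(\bm{0})\int\sigma_{\bm{e}}(\bm{y})d\bm{y},\qquad
\mathcal{K}=\int K^2(\bm{u})\pi(\bm{u})\pi(\bm{u})'d\bm{u},\\
B^{(d,p)}=\int K(\bm{u})\pi(\bm{u})\bar\pi(\bm{u})'d\bm{u},\qquad
\bm{M}_n^{(d,p)}(\bm{0})=\big(\bm{h}^{\bm{s}}\,\partial^{\bm{s}}m(\bm{0})/\bm{s}!\big)_{|\bm{s}|=p+1}.
\end{gather*}
\end{theorem}

\begin{remark}[Theorem \ref{thm:main} contains the original theorem]\label{rem:compare}
The conclusion is that of Theorem 4.1 in \citet{KuMa24}, written with multi-indices. We use the numbering of the arXiv version of that paper. There the field is stationary, the field and the measurement errors have finite moments of an order $q>4$, and $\alpha(r;v)\leq\alpha_1(r)\varpi_1(v)$ with $\alpha_1(r)\to0$ as $r\to\infty$. Hence their Assumptions 2.1--2.3 and 3.1 imply ours. Our Assumption \ref{ass:band}(i) is part of their Assumption 4.1(i)--(ii), and our (ii) follows from their (iv) with $j_1=\dots=j_{p+1}$.

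For our (iii), let $A_{n1,j}$ and $A_{n2,j}$ be their large and small block lengths, for which $A_{n2,j}$, $A_{n1,j}/A_{n2,j}$ and $\lambda_j/A_{n1,j}$ diverge. Take $a_j=\lfloor A_{n1,j}\rfloor$ and $b=\min_jA_{n2,j}$. With $A_n^{(1)}=\prod_jA_{n1,j}$, the first two conditions in their Assumption 4.1(v) read
\[
\frac{v_n}{A_n^{(1)}}\,\alpha_1(b)\varpi_1(v_n)\to0,\qquad \frac{A_n^{(1)}}{v_n}\sum_{k=1}^{\bar a}k^{2d-1}\alpha_1^{1-4/q}(k)\to0.
\]
Since $a/A_n^{(1)}\to1$, they give \eqref{eq:mix1} and \eqref{eq:mix2}. The rate condition in their Assumption 2.3(iii), their Assumption 4.1(iii), and the third condition in their Assumption 4.1(v) are not used.
\end{remark}

\subsection{Asymptotic normality of weighted integrals}
For a bounded function $f:\R^d\to\R$ that vanishes outside $R_0$, define
\[
I_n(f)=\frac1{\sqrt{v_n}}\int f(\bm{x}/\bm{\lambda})e(\bm{x})d\bm{x}=\sqrt{v_n}\int f(\bm{u})e(\bm{\lambda}\bm{u})d\bm{u}.
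\]

\begin{proposition}\label{prp:int}
Under Assumptions \ref{ass:field} and \ref{ass:band}(iii), every such $f$ satisfies
\begin{itemize}
\item[(i)] $E[I_n(f)^2]\leq\|\sigma_{\bm{e}}\|_1\|f\|_2^2$ for all $n$;
\item[(ii)] $I_n(f)\dto N\big(0,\|f\|_2^2\int\sigma_{\bm{e}}(\bm{y})d\bm{y}\big)$.
\end{itemize}
\end{proposition}

Part (ii) accounts for the second term of $W$. The first term comes from the i.i.d.\ fluctuations that remain when the field is held fixed.

\section{Conclusion}\label{sec:conclusion}

Conditioning on the field separates the randomness of the design from the spatial dependence, and each is then easy to handle. The block sizes in Assumption \ref{ass:band}(iii) enter only through Proposition \ref{prp:int}(ii) and the fact that $\min_j\lambda_j\to\infty$. Any other CLT for the integrals $I_n(f)$ over growing windows can therefore replace that assumption, with no further work on the sampling design.

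\appendix

\section{Proof of Theorem \ref{thm:main}}\label{app:thm}

\begin{proof}
Put $g_h(\bm{u})=g(\bm{h}\bm{u})$, $\eta_h(\bm{u})=\eta(\bm{h}\bm{u})$ and $\sigma_h(\bm{u})=\sigma_\varepsilon(\bm{h}\bm{u})$. On $R_0$, these functions converge uniformly to $g(\bm{0})$, $\eta(\bm{0})$ and $\sigma_\varepsilon(\bm{0})$, and we take $n$ large enough for them to be uniformly bounded there. The rescaled sites $\bm{U}_i=\bm{X}_i/\bm{\lambda}$ have density $h_1\cdots h_d\,g_h$, so that
\begin{equation}\label{eq:density}
nE[\phi(\bm{U}_1)]=N_n\int\phi(\bm{u})g_h(\bm{u})d\bm{u}
\end{equation}
for every integrable $\phi$ that vanishes outside $R_0$. Let
\[
\xi_i=\eta_h(\bm{U}_i)e(\bm{\lambda}\bm{U}_i)+\sigma_h(\bm{U}_i)\varepsilon_i,\qquad
r_n(\bm{u})=\sqrt{v_n}\,\{m(\bm{h}\bm{u})-\pi(\bm{h}\bm{u})'\bm{M}(\bm{0})\}.
\]
Since $\pi(\bm{X}_i/\bm{A}_n)=H\pi(\bm{U}_i)$, equations \eqref{eq:model} and \eqref{eq:LP} give
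\begin{equation}\label{eq:decomp}
\sqrt{v_n}\,H\big(\hat{\bm{\beta}}(\bm{0})-\bm{M}(\bm{0})\big)=S_n^{-1}(V_n+B_n)
\end{equation}
whenever $S_n$ is invertible, where
\[
S_n=\frac1{N_n}\sum_{i=1}^n(K\pi\pi')(\bm{U}_i),\qquad
V_n=\frac{\sqrt{v_n}}{N_n}\sum_{i=1}^n(K\pi)(\bm{U}_i)\,\xi_i,\qquad
B_n=\frac1{N_n}\sum_{i=1}^n(K\pi r_n)(\bm{U}_i).
\]

\medskip\noindent
(Step 1) \emph{The design matrix.} Let $\phi_n$ be uniformly bounded functions that vanish outside $R_0$. By \eqref{eq:density}, $N_n^{-1}\sum_i\phi_n(\bm{U}_i)$ has mean $\int\phi_ng_h$ and variance $O(1/N_n)$. Hence
\begin{equation}\label{eq:LLN}
\frac1{N_n}\sum_{i=1}^n\phi_n(\bm{U}_i)=g(\bm{0})\int\phi_n(\bm{u})d\bm{u}+o_p(1).
\end{equation}
In particular, $S_n\pto g(\bm{0})S$, which is invertible.

\medskip\noindent
(Step 2) \emph{The stochastic term.} We claim that
\begin{equation}\label{eq:Vn}
V_n\dto N(\bm{0},g^2(\bm{0})W\mathcal{K}).
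\end{equation}
Fix a vector $\bm{t}$ and put $f=K\,\bm{t}'\pi$, so that $\|f\|_2^2=\bm{t}'\mathcal{K}\bm{t}$. Then
\[
\bm{t}'V_n=\sum_{i=1}^nZ_i,\qquad Z_i=\frac{\sqrt{v_n}}{N_n}f(\bm{U}_i)\xi_i,
\]
and \emph{the $Z_i$ are i.i.d.\ given $\bm{e}$}.

\smallskip
(Step 2-1) We compute three moments. By \eqref{eq:density} and $v_n/N_n=A_n/n$,
\begin{align}
n\Ee[Z_1]&=I_n(f\eta_hg_h)=\eta(\bm{0})g(\bm{0})I_n(f)+o_p(1),\label{eq:m1}\\
n\Ee[Z_1^2]&=\frac{A_n}{n}\int f^2(\bm{u})\big\{\eta_h^2(\bm{u})e^2(\bm{\lambda}\bm{u})+\sigma_h^2(\bm{u})\big\}g_h(\bm{u})d\bm{u}=:Q_n,\label{eq:m2}\\
nE[|Z_1|^3]&\lesssim v_n^{3/2}/N_n^2=(A_n/n)^2v_n^{-1/2}\to0.\label{eq:m3}
\end{align}
The second equality in \eqref{eq:m1} follows from Proposition \ref{prp:int}(i), because $f\eta_hg_h\to\eta(\bm{0})g(\bm{0})f$ in $L^2$. The mean of $Q_n$ tends to
\[
Q=\kappa g(\bm{0})\big(\eta^2(\bm{0})+\sigma_\varepsilon^2(\bm{0})\big)\|f\|_2^2.
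\]
By the covariance bound \eqref{eq:four}, $\Cov(e^2(\bm{x}),e^2(\bm{y}))$ tends to $0$ as $|\bm{x}-\bm{y}|\to\infty$. It is also bounded, and $\min_j\lambda_j\to\infty$, so
\[
\Var(Q_n)\lesssim\int_{R_0}\int_{R_0}\big|\Cov\big(e^2(\bm{\lambda}\bm{u}_1),e^2(\bm{\lambda}\bm{u}_2)\big)\big|\,d\bm{u}_1d\bm{u}_2\to0.
\]
Thus $Q_n\pto Q$.

\smallskip
(Step 2-2) Let $w_n=n(\Ee[\exp(\ii Z_1)]-1)$. The inequality $|\exp(\ii x)-1-\ii x+x^2/2|\leq|x|^3$ and \eqref{eq:m1}--\eqref{eq:m3} yield
\[
w_n=\ii\,\eta(\bm{0})g(\bm{0})I_n(f)-Q/2+o_p(1),
\]
which is $O_p(1)$ by Proposition \ref{prp:int}(i). Since $(1+w/n)^n\to\exp(w)$ uniformly on bounded subsets of $\mathbb{C}$,
\[
\Ee[\exp(\ii\bm{t}'V_n)]=(1+w_n/n)^n=\exp\big\{\ii\,\eta(\bm{0})g(\bm{0})I_n(f)-Q/2\big\}+o_p(1).
\]
The last remainder is at most $2$ in modulus, so its expectation tends to $0$. Proposition \ref{prp:int}(ii) now gives
\[
E[\exp(\ii\bm{t}'V_n)]\to\exp\Big\{-\frac12\eta^2(\bm{0})g^2(\bm{0})\|f\|_2^2\int\sigma_{\bm{e}}(\bm{y})d\bm{y}-\frac Q2\Big\}=\exp\Big\{-\frac12g^2(\bm{0})W\,\bm{t}'\mathcal{K}\bm{t}\Big\}.
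\]
As $\bm{t}$ is arbitrary, this proves \eqref{eq:Vn}.

\medskip\noindent
(Step 3) \emph{The bias term.} By Assumption \ref{ass:band}(ii), the vector $\bm{\mu}_n=\sqrt{v_n}\,\bm{M}_n^{(d,p)}(\bm{0})$ is bounded. By the same assumption and Taylor's theorem, $r_n(\bm{u})=\bar\pi(\bm{u})'\bm{\mu}_n+o(1)$ uniformly on $R_0$. So \eqref{eq:LLN} applies to the entries of $K\pi r_n$ and gives $B_n=g(\bm{0})B^{(d,p)}\bm{\mu}_n+o_p(1)$.

\medskip\noindent
(Step 4) Since $V_n$ and $B_n$ are $O_p(1)$, Steps 1 and 3 turn \eqref{eq:decomp} into
\[
\sqrt{v_n}\,H\big(\hat{\bm{\beta}}(\bm{0})-\bm{M}(\bm{0})\big)-S^{-1}B^{(d,p)}\bm{\mu}_n=g(\bm{0})^{-1}S^{-1}V_n+o_p(1),
\]
and the theorem follows from \eqref{eq:Vn}.
\end{proof}

\section{Proof of Proposition \ref{prp:int}}\label{app:prop}

\begin{proof}
Fubini's theorem and a change of variables give
\begin{equation}\label{eq:var}
E[I_n(f)^2]=\int\sigma_{\bm{e}}(\bm{y})\int f(\bm{u})f(\bm{u}+\bm{y}/\bm{\lambda})\,d\bm{u}\,d\bm{y}.
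\end{equation}
The inner integral is at most $\|f\|_2^2$ in absolute value, which proves (i). We turn to (ii).

\medskip\noindent
(Step 1) \emph{Reduction to independent blocks.} In $[-\lambda_j/2,\lambda_j/2]$, place $\lfloor\lambda_j/(a_j+b)\rfloor$ half-open intervals of length $a_j$, separated by gaps of length $b$. Their products over $j$ are boxes $\Gamma_1,\dots,\Gamma_L\subset\bm{\lambda}R_0$ at mutual distances at least $b$, each a disjoint union of $a$ unit cubes. We have $La\leq v_n$ and
\[
\frac{La}{v_n}=\prod_{j=1}^d\frac{a_j}{\lambda_j}\Big\lfloor\frac{\lambda_j}{a_j+b}\Big\rfloor\to1.
\]
Put $f_\ell(\bm{u})=f(\bm{u})1\{\bm{\lambda}\bm{u}\in\Gamma_\ell\}$, $\tilde f=\sum_\ell f_\ell$ and $\zeta_\ell=I_n(f_\ell)$. Then $\|f-\tilde f\|_2^2\lesssim1-La/v_n\to0$. By (i), we may therefore replace $I_n(f)$ with $I_n(\tilde f)=\sum_\ell\zeta_\ell$.

Each $\zeta_\ell$ lies in the closed linear span of $\{e(\bm{x}):\bm{x}\in\Gamma_\ell\}$ in $L^2(P)$, because, by Fubini's theorem, any variable orthogonal to this family is orthogonal to $\zeta_\ell$. So $\zeta_\ell$ is $\mathcal{F}_{\bm{e}}(\Gamma_\ell)$-measurable up to a null set. Splitting off one block at a time by Lemma \ref{lem:cov} with $r_1=r_2=\infty$, and using \eqref{eq:mix1}, we get for every $t\in\R$
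\[
\Big|E\Big[\prod_{\ell=1}^L\exp(\ii t\zeta_\ell)\Big]-\prod_{\ell=1}^LE[\exp(\ii t\zeta_\ell)]\Big|\leq32L\,\alpha(b;v_n)\to0.
\]
We may thus treat the centered variables $\zeta_\ell$ as independent. By Lyapunov's theorem, or by Chebyshev's inequality if the limiting variance is zero, it remains to show that
\begin{equation}\label{eq:Lyap}
\sum_{\ell=1}^LE[\zeta_\ell^2]\to\|f\|_2^2\int\sigma_{\bm{e}}(\bm{y})d\bm{y}\qquad\text{and}\qquad\sum_{\ell=1}^LE[\zeta_\ell^4]\to0.
\end{equation}

\medskip\noindent
(Step 2) \emph{Second moments.} By \eqref{eq:var},
\[
\sum_{\ell=1}^LE[\zeta_\ell^2]=\int\sigma_{\bm{e}}(\bm{y})c_n(\bm{y})d\bm{y},\qquad c_n(\bm{y})=\sum_{\ell=1}^L\int f_\ell(\bm{u})f_\ell(\bm{u}+\bm{y}/\bm{\lambda})d\bm{u},
\]
and $|c_n|\leq\sum_\ell\|f_\ell\|_2^2\leq\|f\|_2^2$. Fix $\bm{y}$. Once $b>|\bm{y}|$, two points that differ by $\bm{y}$ cannot lie in different boxes, so $c_n(\bm{y})=\int\tilde f(\bm{u})\tilde f(\bm{u}+\bm{y}/\bm{\lambda})d\bm{u}$. This tends to $\|f\|_2^2$, because $\tilde f\to f$ in $L^2$ and translation is continuous in $L^2$. Dominated convergence gives the first half of \eqref{eq:Lyap}.

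\medskip\noindent
(Step 3) \emph{Fourth moments.} Let $\bm{x}_1,\dots,\bm{x}_4\in\Gamma_\ell$ and $\bm{z}=(\bm{x}_2-\bm{x}_1,\bm{x}_3-\bm{x}_1)\in[-\bar a,\bar a]^{2d}$. We ignore the null set where $\bm{z}=\bm{0}$. On some coordinate axis, the projections of the four points span an interval of length at least $\|\bm{z}\|_\infty$. Two neighboring projections are then at least $\|\bm{z}\|_\infty/3$ apart. Split the product $e(\bm{x}_1)\cdots e(\bm{x}_4)$ into two factors at this gap. The product of their means vanishes unless each factor contains two of the points, in which case it is a product of two covariances. Hence \eqref{eq:four} gives
\[
|E[e(\bm{x}_1)\cdots e(\bm{x}_4)]|\lesssim\gamma(\|\bm{z}\|_\infty/4)+\sum|\sigma_{\bm{e}}(\bm{x}_{i_1}-\bm{x}_{i_2})\,\sigma_{\bm{e}}(\bm{x}_{i_3}-\bm{x}_{i_4})|,
\]
where the sum is over the three pairings $\{i_1,i_2\},\{i_3,i_4\}$ of $\{1,2,3,4\}$.

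Integrate this bound over $\Gamma_\ell^4$. Each pairing contributes at most $a^2\|\sigma_{\bm{e}}\|_1^2$. In the variables $(\bm{x}_1,\bm{x}_4,\bm{z})$, the first term contributes at most
\[
a^2\int_{[-\bar a,\bar a]^{2d}}\gamma(\|\bm{z}\|_\infty/4)\,d\bm{z}\lesssim a^2\Big(1+\sum_{k=1}^{\bar a}k^{2d-1}\gamma(k)\Big),
\]
because the shell $\{4k\leq\|\bm{z}\|_\infty<4k+4\}$ has volume $O((k+1)^{2d-1})$. Since $f$ is bounded and $L\leq v_n/a$,
\[
\sum_{\ell=1}^LE[\zeta_\ell^4]\lesssim\frac1{v_n^2}\sum_{\ell=1}^L\int_{\Gamma_\ell^4}|E[e(\bm{x}_1)\cdots e(\bm{x}_4)]|\,d\bm{x}_1\cdots d\bm{x}_4\lesssim\frac a{v_n}\Big(1+\sum_{k=1}^{\bar a}k^{2d-1}\gamma(k)\Big).
\]
This tends to $0$ by \eqref{eq:mix2} and $a/v_n\to0$, which is the second half of \eqref{eq:Lyap}.
\end{proof}

\section{Technical tools}\label{app:tool}

We quote Davydov's covariance inequality. For real variables it holds with the constant $8$, and the complex case follows by taking real and imaginary parts.

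\begin{lemma}[{\citealp[Section 1.2.2, Theorem 3(1)]{Do94}}]\label{lem:cov}
Let $\mathcal{G}_1$ and $\mathcal{G}_2$ be $\sigma$-fields such that $|P(F_1\cap F_2)-P(F_1)P(F_2)|\leq\alpha$ for all $F_1\in\mathcal{G}_1$ and $F_2\in\mathcal{G}_2$. Let $r_1,r_2\in(1,\infty]$ satisfy $1/r_1+1/r_2<1$, and for $j=1,2$ let $G_j\in L^{r_j}$ be a complex $\mathcal{G}_j$-measurable random variable. Then
\[
|E[G_1G_2]-E[G_1]E[G_2]|\leq32\,\alpha^{1-1/r_1-1/r_2}\|G_1\|_{r_1}\|G_2\|_{r_2}.
\]
\end{lemma}

Suppose that four points $\bm{x}_1,\dots,\bm{x}_4$, not necessarily distinct, are divided into two groups at distance greater than $r>0$. Let $J$ and $J^c$ index the groups, and let $k\in\{1,2,3\}$ be the size of $J$. Enclose the distinct points in disjoint cubes, so small that the two unions have volume at most $1$ and lie at distance at least $r$. Lemma \ref{lem:cov} with $r_1=q/k$ and $r_2=q/(4-k)$, together with H\"older's inequality, gives
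\begin{equation}\label{eq:four}
\Big|\Cov\Big(\prod_{i\in J}e(\bm{x}_i),\prod_{i\in J^c}e(\bm{x}_i)\Big)\Big|\leq32\,\gamma(r)\sup_{\bm{x}}\|e(\bm{x})\|_q^4.
\end{equation}

\end{document}
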